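\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\ka{\kappa}
\def\al{\alpha}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bu{{\bf u}}
\def\bk{{\bf k}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}
\title{Stability, Resonance and Symmetry Breaking of Steady Shocks with Nonzero Angular Velocity in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Xin and Yuan proved existence and uniqueness of radially symmetric steady Euler shocks with nonzero angular velocity in an annulus. We remove the symmetry assumption for outward flows. For every annulus and every incoming state with supersonic radial velocity, and for all but finitely many admissible exit pressures, the shock is structurally stable under general two- and three-dimensional perturbations of the boundary data. The angular velocity is arbitrary, and the flow behind the shock may be subsonic, supersonic or of mixed type. The exceptional pressures are characterized exactly by an ordinary differential equation, and they do occur for every adiabatic exponent $\ga>1$. For $\ga$ close to $1$, we also show that radially symmetric data can admit noncircular supersonic-subsonic shocks, so that uniqueness fails outside the symmetric class.
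\end{abstract}

\section{Introduction}

This paper concerns shock solutions of the steady Euler system
\begin{equation}\label{euler}
{\rm div}(\rho\bu)=0,\qquad {\rm div}(\rho\bu\otimes\bu)+\nabla p=0,\qquad {\rm div}(\rho B\bu)=0
\end{equation}
in $\Omega=\{r_0<r=\sqrt{x_1^2+x_2^2}<r_1,\ x_3\in\R/\ell\Z\}$. Planar flows in an annulus are included as a special case. The gas is polytropic with $\ga>1$, and the entropy $S$ is normalized by $p=e^{\ga S}\rho^\ga$. The sound speed, enthalpy and Bernoulli function are given by $c^2=\ga p/\rho$, $h=c^2/(\ga-1)$ and $B=\frac12|\bu|^2+h$.

Courant and Friedrichs \cite{CF} described radial transonic shocks whose position is selected by the exit pressure. Weng, Xin and Yuan \cite[Theorem 3.1]{WXY} extended the construction to outward flows with arbitrary angular velocity. They found that the state behind the shock can then be subsonic, sonic or supersonic, and that a smooth sonic transition can follow the shock. Their theorem concerns radially symmetric solutions only, and they left the stability of these shocks as a problem.

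Much is known when the background has no angular velocity. Structural stability was proved by Li, Xin and Yin \cite{LXY} in two dimensions, by Weng, Xie and Xin \cite{WXX} for axisymmetric perturbations with small swirl, and by Weng and Xin \cite{WX} for three-dimensional perturbations of cylindrical shocks. Spherical shocks were treated by Liu, Xu and Yuan \cite{LiuXuYuan} under a nondegeneracy condition on each spherical harmonic, and by Weng \cite{W} in a hemispherical shell without that condition. For uniqueness see \cite{CY,LY}, and for nonuniqueness caused by the shape of a nozzle see \cite{FX}. Fang, Gao, Xiang and Zhao \cite{FGXZ} allow large swirl for axisymmetric flows along a pipe. In all these works the downstream flow is subsonic.

For spiral flows without shocks, stability across the sonic circle was proved in \cite{WXY2} for planar and axisymmetric perturbations. Weng and Yang \cite{WY} recently obtained it for three-dimensional perturbations. Their flows move inward, and they point out that their multiplier is not positive for outward flows \cite[Remark 1.3]{WY}. We know of no earlier result on the structural stability of the shocks of \cite{WXY} with large angular velocity.

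To describe our results, put $y=(\theta,x_3)\in Y=\R/2\pi\Z\times\R/\ell\Z$ and $(\p_1,\p_2)=(\p_\theta,\p_{x_3})$. Write $\bu=U_1{\bf e}_r+U_2{\bf e}_\theta+U_3{\bf e}_3$ and $\Psi=(p,U_1,U_2,U_3,S)$. For smooth flows, \eqref{euler} is equivalent to
\[
(\ga p)^{-1}\bu\cdot\nabla p+{\rm div}\,\bu=0,\qquad \rho\,\bu\cdot\nabla\bu+\nabla p=0,\qquad \bu\cdot\nabla S=0 .
\]
The coefficients $\Sigma_0,\Sigma_1,\Sigma_2$ of $\p_r\Psi,\p_1\Psi,\p_2\Psi$ in this system are symmetric matrices depending on $(r,\Psi)$. The matrix $\Sigma_0$ is positive if $U_1>c$, and invertible if $0<U_1<c$. In either case the system takes the form
\begin{equation}\label{sys}
\p_r\Psi+\sum_{j=1}^2\Sigma_0^{-1}\Sigma_j\,\p_j\Psi+{\bf b}(r,\Psi)=0 .
\end{equation}
On a shock with unit normal $\nu$ and $u_\nu^-=\bu^-\cdot\nu>c^-$, the Rankine-Hugoniot conditions and the entropy condition $[p]>0$ amount to
\begin{equation}\label{RH}
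[\bu]=-\frac2{\ga+1}\Big(u^-_\nu-\frac{(c^-)^2}{u_\nu^-}\Big)\nu,\qquad [\rho u_\nu]=0,\qquad [p]=-\rho^-u_\nu^-[u_\nu].
\end{equation}
We abbreviate these as $\Psi^+=\mathcal S(\Psi^-,\nu)$.

In view of \cite{LXY,WX}, one might expect every outward shock of \cite{WXY} to be structurally stable. We prove that this holds apart from finitely many exit pressures, and that the exceptions cannot be removed. They are resonances, at which the exit pressure produced by the acoustic waves of a corrugated shock cancels that produced by its vorticity and entropy waves. The coupling of these waves is familiar from the linear theory of rotating accretion shocks \cite{YF}. We also show that a resonance can give rise to steady noncircular shocks.

Like \cite{WY}, we work with the whole first order system in $H^s$ and contract in $L^2$. Our basic estimate is different. It uses a symmetrizer depending on the frequency, in the spirit of Kreiss \cite{Kr}, whose interior form has to be positive only on real eigenvectors of the symbol. Acoustic waves that turn back before the exit are controlled because the shock absorbs them. The inequality behind this fact, $[p]<p^+$, is the uniform stability condition of Majda \cite{M} for a polytropic gas.

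Section \ref{stab} contains the stability criterion and the finiteness of the exceptional set. Resonant shocks and nonsymmetric solutions are constructed in Section \ref{res}.

\section{Structural stability of shock flows in an annulus}\label{stab}

We first recall the symmetric solutions from \cite[Theorems 2.1 and 3.1]{WXY}. Fix a constant state at $r=r_0$ with $U_1>c$ and $U_3=0$. It extends to a radial solution $\bar\Psi^-(r)$ with $U_1>c$ for all $r\ge r_0$. A circular shock at $r=r_b$ produces a radial solution $\bar\Psi^+=(p,u,v,0,S)(r)$ with $0<u<c$ on a neighborhood of $[r_b,\infty)$. The map $r_b\mapsto p_{ex}=p(r_1)$ is a decreasing bijection from $(r_0,r_1)$ onto an interval $(p_1,p_0)$. We call $(\bar\Psi^\pm,r_b)$ a background solution.

Unmarked quantities will refer to $\bar\Psi^+$. Set
\[
M_1=\frac uc,\qquad M^2=\frac{u^2+v^2}{c^2},\qquad w=\frac vu,\qquad \chi=\frac{u^-}{u}(r_b),\qquad I=[r_b,r_1].
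\]
The quantities $r\rho u$, $L=rv$ and $B$ are constant and do not jump. Moreover,
\begin{gather}
\frac{r\rho'}{\rho}=\frac{M^2}{1-M_1^2},\qquad (M_1^2)'<0,\qquad (M^2)'<0,\label{bg}\\
1<\chi<\frac{\ga+1}{\ga-1},\qquad \frac1{M_1^2(r_b)}=1+\frac{\ga+1}2(\chi-1).\label{chi}
\end{gather}

Let $\Lambda$ be one of the lattices $\Z\times\frac{2\pi}\ell\Z$, $\Z\times\{0\}$ and $\{0\}\times\frac{2\pi}{\ell}\Z$. All functions are assumed to have their Fourier spectrum in $\Lambda$. The three choices correspond to three-dimensional, planar and axisymmetric flows.

\medskip
{\bf Problem I.} Find $\xi(y)$ and solutions $\Psi^\pm$ of \eqref{sys} in $\Omega^\pm=\Omega\cap\{\pm(r-r_b-\xi(y))>0\}$ which satisfy \eqref{RH} on $r=r_b+\xi(y)$ and
\[
\Psi^-(r_0,y)=\Psi_{in}(y),\qquad p^+(r_1,y)=P_{ex}(y).
\]

Fix an integer $s\ge4$. The distance of a solution from the background is measured by
\[
\mathcal N=\sum_\pm\|\Psi^\pm-\bar\Psi^\pm\|_{H^s(\Omega^\pm)}+\|\xi\|_{H^{s+1}(Y)} .
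\]

Let $A_j(r)=\Sigma_0^{-1}\Sigma_j$ for $j=1,2$, and $A_0(r)=\p_\Psi{\bf b}$, evaluated at $\bar\Psi^+$. For $k=(m,n)\in\R^2$, put $A(r,k)=mA_1+nA_2$ and $\bk=(m/r,n)$. Let $V=(\dot p,\dot U_1,\dot U_2,\dot U_3,\dot S)(r)$ solve
\begin{equation}\label{ode}
V'+iA(r,k)V+A_0V=0
\end{equation}
with the following values at $r=r_b$:
\begin{equation}\label{init}
\begin{cases}
\displaystyle \dot p=-\frac{\rho u^2}{r}\Big\{\Big(\chi+\frac{\ga-1}{\ga+1}\Big)\Big(1+\frac{w^2}\chi\Big)+\frac{4imw}{\ga+1}\Big\},\\[8pt]
\displaystyle h\dot S=\frac{u^2(\chi-1)}{r}\Big\{1+\frac{w^2}\chi-imw\frac{\chi-1}\chi\Big\},\\[8pt]
(\dot U_2,\dot U_3)=iu(\chi-1)\bk,\\[2pt]
\dot B:=\dot p/\rho+u\dot U_1+v\dot U_2+h\dot S=0 .
\end{cases}
\end{equation}
Define
\[
\Delta(k)=\dot p(r_1).
\]
This is the linear response of the exit pressure to the shock displacement $e^{ik\cdot y}$. Note that $\Delta(-k)=\overline{\Delta(k)}$. We call the background \emph{resonant} if $\Delta(k)=0$ for some $k\in\Lambda$.

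\begin{theorem}\label{T1}
A background solution is structurally stable if and only if it is not resonant, in the following sense.
\begin{enumerate}[(1)]
\item Suppose it is not resonant. Then there are $\epsilon_0,\delta_0,C>0$ such that, whenever
\[
\epsilon:=\|\Psi_{in}-\bar\Psi^-(r_0)\|_{H^{s+1}(Y)}+\|P_{ex}-p_{ex}\|_{H^s(Y)}\le\epsilon_0,
\]
Problem I has exactly one solution with $\mathcal N\le\delta_0$. This solution satisfies $\mathcal N\le C\epsilon$.
\item Suppose $\Delta(k)=0$ with $k\in\Lambda$. Take $\Psi_{in}=\bar\Psi^-(r_0)$ and $P_{ex}=p_{ex}+\epsilon\cos(k\cdot y)$. Then there is $c_0>0$ such that, for all small $\epsilon>0$, any solution of Problem I has $\mathcal N\ge c_0\sqrt\epsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Fix $\ga>1$, $\Omega$ and the constant incoming state. Then the background is resonant for at most finitely many $p_{ex}\in(p_1,p_0)$. There is no such pressure if $\Lambda$ is the axisymmetric lattice. There is none either if $|L|$ is small, the rest of the incoming state being fixed.
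\end{theorem}

\begin{remark}
No assumption is made on the total Mach number behind the shock. Thus the theorems apply to all the patterns in \cite[Theorem 3.1]{WXY}, including supersonic-supersonic and supersonic-sonic shocks. In the latter case the solution persists, but the sonic surface need not stay on the shock. A sonic circle in $(r_b,r_1)$ persists as a $C^2$ graph over $Y$, by \eqref{bg} and the implicit function theorem.
\end{remark}

\begin{remark}
Nonresonance is analogous to the S-condition of \cite{LiuXuYuan}. We borrow from there the idea of imposing a condition on each mode and verifying it generically by analyticity.
\end{remark}

Below, $c_0$ and $C$ denote positive constants which may change from line to line.

\subsection{The linearized equations}

Write \eqref{init} as $V(r_b)=R_0+iR(k)$, where $R(k)=mR_1+nR_2$ and $R_0,R_1,R_2\in\R^5$. We claim that
\begin{equation}\label{linRH}
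\mathcal S(\bar\Psi^-(r_b+\xi),\nu)-\bar\Psi^+(r_b+\xi)=R_0\xi+R_1\p_1\xi+R_2\p_2\xi+O(\xi^2+|\nabla\xi|^2).
\end{equation}
Let $\dot\rho=\dot p/c^2-\rho\dot S$. Denote the variations of $\rho U_1$ and $\rho U_1^2+p$ by $j=\rho\dot U_1+u\dot\rho$ and $F_1=\dot p+uj+\rho u\dot U_1$. When $\dot B=0$, one has
\begin{equation}\label{flux}
F_1=uj-\rho v\dot U_2-\rho h\dot S,\qquad uj=-(1-M_1^2)\dot p-\rho v\dot U_2-\rho(h+u^2)\dot S .
\end{equation}
Linearize the jump conditions with $\xi=e^{ik\cdot y}$. The continuity of the tangential velocity and of $B$ gives the last two lines of \eqref{init}. Since $(r(\rho u^2+p))'=\rho v^2+p$ on both sides, conservation of mass and of radial momentum gives
\begin{equation}\label{jump}
rj=imv[\rho],\qquad rF_1=-[\rho v^2+p]\qquad\text{at }r=r_b .
\end{equation}
Here $[\rho]=\rho(\chi-1)/\chi$ and $[p]=\rho u^2(\chi-1)$. Solving \eqref{flux} for $\dot S$ and $\dot p$ and using \eqref{chi} yields the first two lines of \eqref{init}. This proves \eqref{linRH}.

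Put $\Theta(r)=\int_{r_b}^rw(t)\,dt/t$. The solution of \eqref{ode}--\eqref{init} satisfies, throughout $I$,
\begin{equation}\label{lin}
\begin{cases}
\dot B=0,\qquad \dot S=\dot S(r_b)e^{-im\Theta},\\
u(r\dot U_2)'+imv\dot U_2+im\dot p/\rho=0,\qquad u\dot U_3'+imv\dot U_3/r+in\dot p/\rho=0,\\
(rj)'+im(\rho\dot U_2+v\dot\rho)+inr\rho\dot U_3=0 .
\end{cases}
\end{equation}

\begin{lemma}\label{sign}
If $mL=0$, then $\Delta(k)<0$.
\end{lemma}

\begin{proof}
Define $\phi$ by $\phi'=-\dot p/(\rho u)$ and $\phi(r_b)=u(r_b)(\chi-1)$. By \eqref{lin}, $(\dot U_2,\dot U_3)=i\phi\bk$ and $\dot S$ is a positive constant. In particular $v\dot U_2=0$. By \eqref{flux}, the last equation of \eqref{lin} becomes
\[
\big(r\rho(1-M_1^2)\phi'\big)'=r\rho|\bk|^2\phi+r\rho u\dot S\,(h/u^2)' .
\]
The last term is positive by \eqref{bg}. Since $\phi$ and $\phi'$ are positive at $r_b$, they remain positive.
\end{proof}

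We next separate acoustic and transported waves. Write $k=\la\om$ with $\la>0$ and $|\om|=1$. In expressions involving the direction $\om$, the letters $m,n$ denote its components, and
\[
\bk=(m/r,n),\qquad \ka=|\bk|,\qquad W=mw/r,\qquad \dot U_*=(\dot U_2,\dot U_3).
\]
Introduce the linear functionals of $V$
\[
\varpi=\frac{\dot p}{\rho u},\qquad \al=\frac{\bk\cdot\dot U_*-W(\dot U_1+\varpi)}{\ka^2+W^2},\qquad \beta=-r\rho\big(W\al+(1-M_1^2)\varpi\big),
\]
and the subspaces
\[
E_t=\{\dot p=0,\ \bk\cdot\dot U_*=W\dot U_1\}=\{\al=\beta=0\},\qquad E_a=\{\dot S=\dot B=0,\ \dot U_*\parallel\bk\}.
\]
The principal part of the Euler system shows that $E_t=\ker(A(r,\om)-W)$. On $E_a$ one has $\dot U_*=\al\bk$, $\dot U_1=-\varpi-W\al$ and $\beta=rj$. Hence $\R^5=E_a\oplus E_t$. We use coordinates $(\al,\beta,e)$, where $e\in\R^3$ represents the component $V_t\in E_t$ in a basis depending smoothly on $r$.

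The background is irrotational with constant $B$ and $S$. So a perturbation $\dot\bu=\nabla(\phi(r)e^{ik\cdot y})$ with $\dot B=\dot S=0$ solves \eqref{ode} as soon as it satisfies the continuity equation. Such solutions take values in $E_a\otimes\mathbb C$, and they are described by $\al=i\la\phi$ and
\[
\al'=i\la\dot U_1,\qquad \beta'=-i\la r\rho(\ka^2\al+WM_1^2\varpi).
\]
Since this holds for every $\la$, the system \eqref{ode} has the form
\begin{equation}\label{block}
\begin{cases}
\al'=i\la(b\al+P\beta)+O(|e|),\\
\beta'=i\la(Q\al+b\beta)+O(|e|),\\
e'=-i\la We+O(|e|).
\end{cases}
\end{equation}
The terms $O(|e|)$ are linear in $e$ and independent of $\la$, and
\begin{gather*}
b=\frac{WM_1^2}{1-M_1^2},\qquad P=\frac1{r\rho(1-M_1^2)},\qquad Q=r\rho q,\\
q=\frac{W^2M_1^2}{1-M_1^2}-\ka^2=\frac{m^2(M^2-1)}{r^2(1-M_1^2)}-n^2 .
\end{gather*}
If $q\ge0$, then $W\ne0$ and $M\ge1$. Therefore \eqref{bg} gives
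\begin{equation}\label{nontrap}
q'<0\quad\text{wherever } q\ge0 .
\end{equation}
In particular, $q(r_b)<0$ implies $q<0$ on $I$.

By \eqref{init} and \eqref{chi}, the three functionals take the following values on $R(\om)$:
\begin{equation}\label{ab}
\begin{gathered}
\varpi_b=-\frac{4uW}{\ga+1},\qquad \al_b=u(\chi-1)\frac{\ka^2+W^2/\chi}{\ka^2+W^2}>0,\\
\beta_b=r\rho uW(\chi-1)\Big\{2M_1^2-\frac1\chi-\frac{\chi-1}{\chi}\,\frac{\ka^2}{\ka^2+W^2}\Big\}.
\end{gathered}
\end{equation}
The inequality $q\ge0$ means that $\ka^2/(\ka^2+W^2)\le M_1^2$. In that case the expression in braces is at least $\frac{M_1^2}{2\chi}(\ga+1-(\ga-1)\chi)>0$. We have thus obtained the absorption property of the shock:
\begin{equation}\label{absorb}
W\al_b\beta_b>0\quad\text{if }q(r_b)\ge0 .
\end{equation}

\subsection{Construction of a multiplier}

\begin{lemma}\label{mult}
There are smooth real functions $t_0,t_1,t_2$ on $I\times S^1$ such that the symmetric matrices
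\[
T=\sum_{l=0}^2t_l(r,\om)\,\Sigma_0A(r,\om)^l,\qquad G=TA_0+A_0^tT-\p_rT
\]
have the following properties for every $\om$.
\begin{enumerate}[(a)]
\item $\lan GV,V\ran>0$ for every $r\in I$ and every real eigenvector $V$ of $A(r,\om)$.
\item $\lan T(r_b)R(\om),R(\om)\ran<0$.
\item $T(r_1)$ is positive definite on $\{\dot p=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sigma_0A$ is symmetric, so is each $\Sigma_0A^l$. Since $A-W$ is invertible on $E_a$ and vanishes on $E_t$, these two spaces are orthogonal for each $\Sigma_0A^l$. Using the symmetry of $TA$ and \eqref{block}, we see that any $T$ as above satisfies
\begin{equation}\label{form}
\lan TV,V\ran=a_1(P\beta^2+Q\al^2)+2a_2\al\beta+a_3\lan\Sigma_0V_t,V_t\ran
\end{equation}
for some $a_1,a_2,a_3$. As $P\neq0$, the minimal polynomial of $A$ has degree three. Hence $(t_0,t_1,t_2)\mapsto(a_1,a_2,a_3)$ is an isomorphism depending smoothly on $(r,\om)$, and we may choose the $a_i$ freely.

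Conditions (a)--(c) are convex in $(a_1,a_2,a_3)$. They are open in $\om$, because the set of triples $(r,\om,V)$ with $V$ a real unit eigenvector is compact. By a partition of unity on $S^1$, it suffices to treat one fixed $\om$.

The form $\lan GV,V\ran$ is minus the derivative of $\lan TV,V\ran$ along \eqref{block} with $\la=0$. Every eigenvector lies in $E_t$ or in $E_a$. On $E_t$, we have $\lan\Sigma_0V,V\ran=u(\rho|\dot U|^2+\dot S^2)>0$ and
\[
\lan GV,V\ran=-a_3'\lan\Sigma_0V,V\ran+a_3\,O(|V|^2).
\]
This is positive for $a_3=\varepsilon e^{-Kr}$ with $K$ large and any $\varepsilon>0$. On $E_a$,
\[
\lan GV,V\ran=-(a_1P)'\beta^2-(a_1Q)'\al^2-2a_2'\al\beta .
\]
A real eigenvector in $E_a$ has $\al\ne0$ and $P\beta^2=Q\al^2$, which forces $q\ge0$.

The space $\{\dot p=0\}$ is the sum of $E_t$ and the line $\beta=-r\rho W\al$ in $E_a$. Since $\varepsilon$ can be taken small at the end, it remains to choose $a_1,a_2$ so that (a) holds on $E_a$, and so that $a_1(P\beta^2+Q\al^2)+2a_2\al\beta$ is negative on $(\al_b,\beta_b)$ at $r_b$ and positive on this line at $r_1$.

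{\bf Case a}: $q(r_b)<0$. Then $E_a$ contains no real eigenvector for any $r\in I$. With $\zeta=\sqrt P\beta+i\sqrt{-Q}\al$, the available forms are ${\rm Re}(a\zeta^2)$ with arbitrary $a(r)\in\mathbb C$. Choose $a(r_b)$ and $a(r_1)$ to obtain the two signs, and interpolate.

{\bf Case b}: $q(r_b)\ge0$. Then $W$ has a fixed nonzero sign on $I$. Take
\[
a_1=\sqrt{1-M_1^2},\qquad a_2=-K_1\,{\rm sgn}\,W .
\]
Then $a_1^2PQ=q$. On a real eigenvector in $E_a$, \eqref{nontrap} gives
\[
\lan GV,V\ran=-\frac{q'\al^2}{a_1P}>0 .
\]
For a large constant $K_1$, the sign at $r_b$ follows from \eqref{absorb}. The sign at $r_1$ follows from $W\al\beta=-r\rho W^2\al^2$.
\end{proof}

For $V\in H^1(I;\mathbb C^5)$ define
\[
\mathcal J_\om(V)=\lan TV,V\ran\Big|_{r_b}^{r_1}+\int_I\lan GV,V\ran\,dr .
\]
This vanishes if $V$ solves \eqref{ode} with $k=\la\om$.

\begin{lemma}\label{garding}
There is $N$ with the following property. Let $\la\ge N$, $\om\in S^1$, $V\in H^1(I;\mathbb C^5)$ and $\xi\in\mathbb C$. Set
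\[
F=V'+i\la A(r,\om)V+A_0V,\qquad g_0=V(r_b)-(R_0+i\la R(\om))\xi,\qquad g_1=\dot p(r_1).
\]
Then
\[
\mathcal J_\om(V)\ge c_0\big(\|V\|_{L^2}^2+|V(r_b)|^2+|V(r_1)|^2+\la^2|\xi|^2\big)-C\big(\la^{-2}\|F\|^2_{L^2}+|g_0|^2+|g_1|^2\big).
\]
\end{lemma}

\begin{proof}
For large $\la$, properties (b) and (c) give
\begin{equation}\label{bdry}
\lan TV,V\ran\Big|_{r_b}^{r_1}\ge c_0\big(|V(r_b)|^2+|V(r_1)|^2+\la^2|\xi|^2\big)-C(|g_0|^2+|g_1|^2).
\end{equation}
By (a) and compactness, with $\tau=\pm\infty$ included, there are $c_1,K>0$ such that
\begin{equation}\label{finsler}
\lan GX,X\ran+K\frac{|(\tau+A)X|^2}{1+\tau^2}\ge2c_1|X|^2
\end{equation}
for all $r,\om$, all $\tau\in\R$ and all $X\in\R^5$. The matrices are real, so this also holds for $X\in\mathbb C^5$.

Take a finite smooth partition $\sum\varphi_l^2=1$ of $I$ with small supports. Let $G_{(l)},A_{(l)}$ be the values of $G,A$ at a point of the $l$-th support. Let $V_l$ be $\varphi_lV$ extended by zero to $\R$. Plancherel's theorem and \eqref{finsler} give
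\[
\int\lan G_{(l)}V_l,V_l\ran\,dr\ge2c_1\|V_l\|^2-\frac K{2\pi}\int_\R\frac{|(\tau+\la A_{(l)})\hat V_l(\tau)|^2}{\tau^2+\la^2}\,d\tau .
\]
The distribution $(\p_r+i\la A_{(l)})V_l$ is the sum of $i\la(A_{(l)}-A)V_l$, of $1_I(\varphi_l(F-A_0V)+\varphi_l'V)$, and of Dirac masses at the ends of $I$. Hence the last integral is at most
\[
C\|(A_{(l)}-A)V_l\|^2+C_l\la^{-2}(\|F\|^2+\|V\|^2)+C\la^{-1}(|V(r_b)|^2+|V(r_1)|^2).
\]
Fix the partition so fine that the oscillations of $A$ and $G$ cost at most $c_1\|V_l\|^2$. Now sum over $l$, add \eqref{bdry}, and take $\la$ large.
\end{proof}

\begin{remark}\label{unif}
Conditions (a)--(c) persist under small changes of $\om$, of the background and of $I$. So the constants in Lemma \ref{garding} are locally uniform in these parameters. The proof uses no lower bound on $|I|$, and the construction in Case b also works when $r_b=r_1$.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}

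We prove a slightly more general statement, which is needed in Section \ref{res}. Let $\mathcal K=-\mathcal K$ be a finite subset of $\Lambda$ containing all zeros of $\Delta$ in $\Lambda$. Let $\Pi$ be the projection onto the Fourier modes in $\mathcal K$. Write $\|\cdot\|_l$ and $|\cdot|_l$ for the norms of $H^l(I\times Y)$ and $H^l(Y)$.

Given real symmetric matrix fields $\tilde\Sigma_0,\tilde\Sigma_1,\tilde\Sigma_2$ on $I\times Y$, put $\tilde A_j=\tilde\Sigma_0^{-1}\tilde\Sigma_j$ for $j=1,2$, and consider
\begin{equation}\label{LP}
\begin{cases}
\p_rV+\sum_{j=1}^2\tilde A_j\p_jV+A_0V=f,\\
V(r_b)=R_0\xi+\sum_{j=1}^2R_j\p_j\xi+g_0,\\
(1-\Pi)\dot p(r_1)+\Pi\xi=g_1 .
\end{cases}
\end{equation}

\begin{proposition}\label{linear}
Suppose that $\delta=\sum_{j=0}^2\|\tilde\Sigma_j-\Sigma_j(r,\bar\Psi^+)\|_s$ is small enough. Then for $f,g_0,g_1\in H^s$, problem \eqref{LP} has a unique solution $(V,\xi)\in H^s\times H^{s+1}$, and
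\begin{equation}\label{est}
\|V\|_l+|\xi|_{l+1}\le C(\|f\|_l+|g_0|_l+|g_1|_l)\qquad\text{for }l=0\text{ and }l=s.
\end{equation}
\end{proposition}

\begin{proof}
For small $\eta\ge0$, let $k^\eta=k/(1+\eta|k|)$, and let $\p_j^\eta$ be the Fourier multiplier $ik_j^\eta$. Replace each $\p_j$ in \eqref{LP} by $\p_j^\eta$. The estimates in Steps 1 and 2 are uniform in $\eta$.

\emph{Step 1. The $L^2$ estimate.} Put $\om(k)=k/|k|$, and let $\om(0)$ be any unit vector. For smooth $\mu$ on $S^1$, let $\mu(D)$ be the multiplier $\mu(\om(k))$. We have
\[
|k^\eta-\tilde k^\eta|\le|k-\tilde k|,\qquad (|k|+|\tilde k|)\,|\mu(\om(k))-\mu(\om(\tilde k))|\le C|k-\tilde k| .
\]
Since $\sum|k||\hat a(k)|\le C|a|_3$, Young's inequality gives
\begin{equation}\label{comm}
\big\|[\p_j^\eta,a]\big\|_{L^2\to L^2}+\big\|[\mu(D),a]\p_j^\eta\big\|_{L^2\to L^2}\le C|a|_3 .
\end{equation}
Recall also that $H^s(I\times Y)$ embeds in $C(I;H^3(Y))\cap C^1$.

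Let $\tilde A(\om)=\om_1\tilde A_1+\om_2\tilde A_2$ and $\tilde T=\sum_lt_l\tilde\Sigma_0\tilde A(\om)^l$, with the functions $t_l$ of Lemma \ref{mult}. This symbol is a finite sum of products $a(r,y)\mu(r,\om)$ with scalar $\mu$. Let $\mathcal T$ be the corresponding sum of operators $a\,\mu(r,D)$, and let $\mathcal A=\sum\tilde A_j\p_j^\eta$.

In $\mathcal T\mathcal A+\mathcal A^*\mathcal T$, move all Fourier multipliers to the right. The resulting operator has symbol $i|k^\eta|(\tilde T\tilde A-\tilde A^t\tilde T)=0$. The commutators are $O(\delta)$ on $L^2(Y)$ by \eqref{comm}, since the background is independent of $y$. Moreover, $\mathcal T$ and $\p_r\mathcal T$ differ from their background values by $O(\delta)$. Integrating $\p_r{\rm Re}\lan\mathcal TV,V\ran_{L^2(Y)}$ over $I$ therefore yields
\begin{equation}\label{upper}
\sum_{k\in\Lambda}\mathcal J_{\om(k)}(\hat V(k))\le C\delta\mathcal E^2+C\|f\|_0\,\mathcal E,
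\end{equation}
where $\mathcal E^2=\|V\|_0^2+|V(r_b)|_0^2+|V(r_1)|_0^2+|\xi|_0^2+|\nabla^\eta\xi|_0^2$.

Let $\mathcal E_k^2$ be the contribution of the mode $k$ to $\mathcal E^2$, and let $F=f-\sum(\tilde A_j-A_j)\p_j^\eta V$. We claim that for all $k\in\Lambda$,
\begin{equation}\label{lower}
\mathcal J_{\om(k)}(\hat V(k))\ge c_0\mathcal E_k^2-C\Big(\frac{\|\hat F(k)\|^2_{L^2(I)}}{(1+|k^\eta|)^2}+|\hat g_0(k)|^2+|\hat g_1(k)|^2\Big).
\end{equation}
Enlarge $N$ so that $\mathcal K\subset\{|k|\le2N\}$, and let $\eta\le1/(2N)$. If $|k|>2N$, then $|k^\eta|\ge N$ and \eqref{lower} is Lemma \ref{garding}. For each of the finitely many other modes, either $k\in\mathcal K$ and $\hat\xi(k)=\hat g_1(k)$, or $\Delta(k^\eta)$ is bounded away from zero for small $\eta$. In both cases, variation of constants bounds $\mathcal E_k^2$ by a multiple of the bracket in \eqref{lower}. Since $|\mathcal J_{\om(k)}(\hat V(k))|\le C\mathcal E_k^2$, the claim follows.

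Writing $a\p_j^\eta V=\p_j^\eta(aV)-[\p_j^\eta,a]V$, we find
\[
\sum_k(1+|k^\eta|)^{-2}\|\hat F(k)\|_{L^2(I)}^2\le C\|f\|_0^2+C\delta^2\mathcal E^2 .
\]
For small $\delta$, \eqref{upper} and \eqref{lower} now give $\mathcal E\le C(\|f\|_0+|g_0|_0+|g_1|_0)$. With $\eta=0$, this proves uniqueness and \eqref{est} for $l=0$.

\emph{Step 2. Higher derivatives.} Apply Step 1 to the $y$-derivatives of $(V,\xi)$ of order at most $s$. By the Sobolev product rule, the commutators with $\tilde A_j$ contribute at most $C\delta\|V\|_s$ in $L^2$. The $r$-derivatives are recovered inductively from
\[
\p_rV=F-\sum_{j=1}^2A_j\p_j^\eta V-A_0V,\qquad \|F\|_{s-1}\le\|f\|_s+C\delta\|V\|_s .
\]
After absorbing $C\delta\|V\|_s$, we obtain
\begin{equation}\label{high}
\|V\|_s+|\xi|_s+|\nabla^\eta\xi|_s\le C(\|f\|_s+|g_0|_s+|g_1|_s).
\end{equation}

\emph{Step 3. Existence.} Fix $\eta>0$, so that $\p_j^\eta$ is bounded. The regularized problem defines a bounded operator from $\{(V,\xi):V,\p_rV,\xi\in H^s\}$ to the space of $H^s$ data. Steps 1 and 2 are justified on this space. By \eqref{high} and the equation, the operator is bounded below, uniformly along the segment joining $\tilde\Sigma_j$ to the background matrices.

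At the background, each Fourier mode reduces to one scalar equation for $\hat\xi(k)$, whose coefficient is nonzero by uniqueness. So the range is dense as well as closed. By the method of continuity, the operator is onto along the whole segment. A weak limit as $\eta\to0$ solves \eqref{LP} and satisfies \eqref{est} for $l=s$.
\end{proof}

We turn to the nonlinear problem, with the exit condition
\begin{equation}\label{modexit}
(1-\Pi)(p^+(r_1,\cdot)-p_{ex})+\Pi\xi=g_1 .
\end{equation}
Let $\epsilon=|\Psi_{in}-\bar\Psi^-(r_0)|_{s+1}+|g_1|_s$ be small. Upstream, \eqref{sys} is symmetric hyperbolic with $r$ as time. By the standard theory \cite{Ka}, it has a solution in all of $\Omega$ with $\|\Psi^--\bar\Psi^-\|_{H^{s+1}(\Omega)}\le C\epsilon$. Fronts close to $r=r_b$ in $C^1$ are spacelike. Hence any solution with small $\mathcal N$ agrees with this one in $\Omega^-$.

Downstream, set
\[
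r=x+\varphi(x)\xi(y),\qquad \varphi(x)=\frac{r_1-x}{r_1-r_b},\qquad V(x,y)=\Psi^+(r,y)-\bar\Psi^+(r),\qquad x\in I .
\]
For small $|\xi|_{s+1}$, this change of variables preserves the $H^s$ and $H^{s+1}$ norms up to constants. The problem becomes \eqref{LP}, with $x$ in place of $r$ and
\begin{align*}
\tilde\Sigma_0&=\frac{\Sigma_0-\varphi(\Sigma_1\p_1\xi+\Sigma_2\p_2\xi)}{1+\varphi'\xi},\qquad \tilde\Sigma_1=\Sigma_1,\qquad\tilde\Sigma_2=\Sigma_2,\\
f&=A_0(x)V-\tilde\Sigma_0^{-1}\Sigma_0\big({\bf b}(r,\bar\Psi^+(r)+V)-{\bf b}(r,\bar\Psi^+(r))\big),\\
g_0&=\mathcal S(\Psi^-(r_b+\xi,y),\nu)-\bar\Psi^+(r_b+\xi)-R_0\xi-R_1\p_1\xi-R_2\p_2\xi .
\end{align*}
Here the $\Sigma_j$ are evaluated at $(r,\bar\Psi^+(r)+V)$. The function $f$ is smooth in $(x,V,\xi,\nabla\xi)$ and vanishes to second order at $(V,\xi,\nabla\xi)=0$. The trace of $\Psi^--\bar\Psi^-$ on the front is $O(\epsilon)$ in $H^s(Y)$. Thus, on the ball $\|V\|_s+|\xi|_{s+1}\le\delta$, \eqref{linRH} gives
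\[
\|\tilde\Sigma_j-\Sigma_j(x,\bar\Psi^+)\|_s\le C\delta,\qquad \|f\|_s+|g_0|_s\le C(\delta^2+\epsilon).
\]

Evaluate $\tilde\Sigma_j,f,g_0$ at a point of the ball and solve \eqref{LP}. By \eqref{est} with $l=s$, this maps the ball into itself if $\delta$ and then $\epsilon$ are small. Pointwise in $(V,\xi,\nabla\xi)$, the $\tilde A_j$ are Lipschitz, and $f,g_0$ are Lipschitz with constant $C(\delta+\epsilon)$. The images satisfy $\|\nabla V\|_{L^\infty}\le C\delta$. So \eqref{est} with $l=0$, applied to the difference of two images, shows that the map is a contraction for the norm $\|V\|_0+|\xi|_1$. The ball is complete in this norm, and there is a unique fixed point. Its size $\delta'=\|V\|_s+|\xi|_{s+1}$ satisfies $\delta'\le C(\delta'^2+\epsilon)$, whence $\delta'\le C\epsilon$. With Remark \ref{unif}, we have proved the following.

\begin{proposition}\label{nonlin}
For small $\epsilon$, Problem I with the exit condition \eqref{modexit} has exactly one solution with $\mathcal N\le\delta_0$, and $\mathcal N\le C\epsilon$. The constants are uniform over compact families of backgrounds for which $\Delta\ne0$ on $\Lambda\setminus\mathcal K$.
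\end{proposition}

Part (1) of Theorem \ref{T1} is the case $\mathcal K=\emptyset$.

For part (2), consider any shock solution with $\Psi_{in}=\bar\Psi^-(r_0)$ and small $\mathcal N$. Then $f$, $g_0$ and $(\tilde A_j-A_j)\p_jV$ are $O(\mathcal N^2)$ in $L^\infty$. Taking the $k$-th Fourier coefficient in the first two lines of \eqref{LP}, we get, for each fixed $k\ne0$,
\begin{equation}\label{reduced}
\widehat{p^+}(r_1,k)=\Delta(k)\hat\xi(k)+O(\mathcal N^2).
\end{equation}
If $\Delta(k)=0$, then $k\neq0$ by Lemma \ref{sign}, and \eqref{reduced} gives $\epsilon/2\le C\mathcal N^2$. If $\mathcal N$ is not small, there is nothing to prove. \qed

\subsection{Proof of Theorem \ref{T2}}\label{fin}

We first exclude high frequencies, uniformly up to the degenerate case $r_b=r_1$.

\begin{lemma}\label{hf}
There is $N$ such that $\Delta(k)\ne0$ for all $|k|\ge N$ and all $r_b\in[r_0,r_1]$. It can be chosen uniformly for bounded $L$.
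\end{lemma}

\begin{proof}
By compactness, it suffices to work near one value of $(L,r_b,\om)$. Suppose that $q(r_b)\ge0$ there. Then Lemma \ref{garding} applies uniformly nearby, by Remark \ref{unif}. If $\Delta(\la\om)=0$ with $\la\ge N$, the solution of \eqref{ode}--\eqref{init} has $\mathcal J_\om(V)=0$, $F=g_0=g_1=0$ and $\xi=1$. This contradicts that lemma.

Now suppose that $q(r_b)<0$, so that $Q\le-c_0$ on $I$ for nearby parameters. For the solution of \eqref{ode}--\eqref{init} with $k=\la\om$ and $\la\ge1$, put
\[
J={\rm Im}(\al\bar\beta)=-r\rho(1-M_1^2)\,{\rm Im}(\al\bar\varpi).
\]
It suffices to show that $J(r_1)>0$. The values of $\al$ and $\varpi$ on $R_0$ are
\[
\al_0=\frac{uW(\chi-1)}{r(\ka^2+W^2)}\Big(1+\frac{w^2}\chi\Big),\qquad \varpi_0=-\frac ur\Big(\chi+\frac{\ga-1}{\ga+1}\Big)\Big(1+\frac{w^2}\chi\Big).
\]
By \eqref{ab}, $J(r_b)=\la r\rho(1-M_1^2)(\al_0\varpi_b-\al_b\varpi_0)$ is a positive multiple of
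\[
\Big(\ka^2+\frac{W^2}\chi\Big)\Big(\chi+\frac{\ga-1}{\ga+1}\Big)-\frac{4W^2}{\ga+1}\ \ge\ \chi\ka^2-\frac{2W^2}{\ga+1}.
\]
This is positive, since $q(r_b)<0$ means $2W^2<(\ga+1)(\chi-1)\ka^2$.

Let $X=(\al,\beta)$. From \eqref{block} we obtain $|e|\le C\la$ on $I$, and then
\[
J'=\la(P|\beta|^2-Q|\al|^2)+O(\la|X|)\ge c_0\la|X|^2-C\la .
\]
Also $|X(r_b)|\ge\la\al_b$ and $|X'|\le C\la(|X|+1)$. Hence $|X|\ge c_0\la$ for $r-r_b\le c_0/\la$, and
\begin{equation}\label{Jr1}
J(r_1)>c_0\la^3\min(|I|,\la^{-1})-C\la|I| .
\end{equation}
The right side is nonnegative for large $\la$, uniformly for bounded $|I|$.
\end{proof}

For each of the finitely many $k\in\Lambda$ with $|k|<N$, the number $\Delta(k)$ is a real analytic function of $r_b$ in a neighborhood of $[r_0,r_1]$. At $r_b=r_1$ its real part is negative, by \eqref{init}. So it has finitely many zeros in $[r_0,r_1]$, and the first assertion of Theorem \ref{T2} follows.

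The axisymmetric case is Lemma \ref{sign}. For $L=0$, the same lemma shows that these finitely many functions do not vanish on $[r_0,r_1]$. By continuity, this remains true for small $|L|$. \qed

\section{Resonant shocks and flows without radial symmetry}\label{res}

In this section all flows are planar, so $\Lambda=\Z\times\{0\}$, and we write $\Delta(m)=\Delta(m,0)$. A planar resonance is also a three-dimensional one. We first show that the exceptional set in Theorem \ref{T2} can be nonempty for every gas and every shock strength.

\begin{theorem}\label{T3}
Let $\ga>1$ and $1<\chi<\frac{\ga+1}{\ga-1}$. There are background solutions with compression ratio $\chi$ for which $\Delta(1)=0$. Their shocks are supersonic-supersonic, and the downstream flow passes smoothly to a subsonic state.
\end{theorem}

We then turn to uniqueness.

\medskip
{\bf Problem II.} Find a solution of Problem I with the symmetric data $\Psi_{in}=\bar\Psi^-(r_0)$ and $P_{ex}=p_{ex}$ whose shock is not a circle.

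\begin{theorem}\label{T4}
There is $\ga_0>1$ such that for each $\ga\in(1,\ga_0)$ there is a compact family of backgrounds, with $r_b=1$, having the following property. For every small $a>0$, Problem II for some member of the family has a solution with $\mathcal N\le Ca$ and shock front
\[
r=1+2a\cos3\theta+O(a^2).
\]
Both this solution and the background are uniformly subsonic behind the shock.
\end{theorem}

\begin{remark}
All rotations of this solution have the same boundary data. So these data admit a continuum of shock solutions, and the uniqueness in \cite[Theorem 3.1]{WXY} does not extend beyond radially symmetric flows. We do not know whether Theorem \ref{T4} holds for every $\ga>1$. Our argument requires control of all the other modes, which we lack at the resonances of Theorem \ref{T3}.
\end{remark}

In both proofs we normalize $r_b=1$ and $\rho(1)=u(1)=1$, and we determine $c(1)$ from $\chi$ by \eqref{chi}. Then
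\[
u=\frac1{r\rho},\qquad v=\frac Lr,\qquad w=L\rho .
\]
The upstream state at $r=1$ is $\rho^-=1/\chi$, $u^-=\chi$, $p^-=\frac{\ga+1-(\ga-1)\chi}{2\ga}$. It continues with $u^->c^-$ to some $r_0<1$, which can be fixed when $L$ stays in a compact set. Thus any $L>0$ and $r_1>1$ define a background.

We use the Poincar\'e-Miranda theorem \cite{Mi} in the following form. A continuous complex function on a rectangle has a zero if its real part has opposite signs on one pair of opposite sides, and its imaginary part has opposite signs on the other pair.

\subsection{Proof of Theorem \ref{T3}}

\emph{Step 1. An explicit formula for $\Delta(1)$.} Let $F_2=vj+\rho u\dot U_2$ and $F_3$ be the variations of $\rho U_1U_2$ and $\rho U_2^2+p$. For $m=1$, the momentum equations read
\[
(rF_1)'+iF_2=F_3,\qquad (rF_2)'+iF_3=-F_2 .
\]
So $r(F_1-iF_2)$ is constant. It vanishes at the shock by \eqref{init} and \eqref{jump}. The first identity in \eqref{flux} then gives
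\[
j-i\rho\dot U_2=\frac{\rho h\dot S}{u-iv}.
\]
Write $r\dot U_2=i(u+iv)\zeta$, and note that $p'=\rho(u^2+v^2)/(r(1-M_1^2))$. With $\sigma=1/(\ga-1)$, the second identity in \eqref{flux} becomes
\[
\dot p=p'\,(\zeta-r\Gamma\dot S),\qquad \Gamma=\frac{\sigma}{M^2}\,\frac{2-iw}{1-iw}+\frac1{1+w^2}.
\]
Insert this in the equation for $\dot U_2$ in \eqref{lin}. The terms in $\zeta$ cancel because $uu'+p'/\rho=v^2/r$, and there remains
\[
\zeta'=\frac{(1-iw)\Gamma\dot S}{1-M_1^2}.
\]
Since $r\dot S'=-iw\dot S$, we arrive at
\begin{equation}\label{exact}
-\frac{\Delta(1)}{p'(r_1)\dot S(1)}=-\frac{\dot p(1)}{p'(1)\dot S(1)}+\int_1^{r_1}\mathcal He^{-i\Theta}dr,\qquad \mathcal H=r\Gamma'-\frac{M_1^2(1-iw)}{1-M_1^2}\Gamma .
\end{equation}
Differentiating $\Gamma$ with the help of \eqref{bg} gives
\begin{equation}\label{H}
(1-M_1^2)\mathcal H=\frac{2B}{L^2}\,\frac{r^2}{1+w^{-2}}\,\frac{2-iw}{1-iw}+\frac{i\sigma w}{(1-iw)^2}-\frac{\sigma(2-iw)+M_1^2(1-iw+2w^2)}{1+w^2}.
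\end{equation}

\emph{Step 2. The limit $L\to\infty$.} Keep $\ga$ and $\chi$ fixed. Define $\mu$ by $\mu^{-\sigma-1}=L(L^2/h(1))^\sigma$, so that $\mu\to0$ and $L^2\mu\to\infty$. Put
\[
\mathcal I=\int_0^\infty\exp\Big(-\frac{i\tau^{\sigma+1}}{\sigma+1}\Big)d\tau,\qquad X=\frac{(2\mu)^\sigma r_1^3}{|\mathcal I|}.
\]
The generalized Fresnel integral $\mathcal I$ is a positive multiple of $e^{-i\pi/(2\sigma+2)}$, hence nonzero. We claim that
\begin{equation}\label{asym}
\mathcal Z:=-\frac{\Delta(1)}{\mu\,\mathcal I\,p'(r_1)\dot S(1)}=1+\frac{i|\mathcal I|}{\mathcal I}Xe^{-i\Theta(r_1)}+o(1)
\end{equation}
as $L\to\infty$, uniformly for $1/4\le X\le4$.

By \eqref{init}, the first term on the right of \eqref{exact} is $O(L^{-2})=o(\mu)$. For the integral, Bernoulli's law gives
\begin{equation}\label{hh}
h=\frac{L^2}2(1-r^{-2})+h(1)+\frac{1-u^2}2,\qquad \Theta'=\frac{\mu^{-\sigma-1}}r\Big(\frac h{L^2}\Big)^\sigma ,
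\end{equation}
where $0<u\le1$. In particular $M^2\le C/(r^2-1)$.

Let $\mathcal D=(r-1)\p_r$. Then
\[
\mathcal D\log\rho=\Big(1-\frac1r\Big)\frac{M_1^2(1+w^2)}{1-M_1^2}
\]
is bounded uniformly in $r>1$ and $L\ge1$. The functions $M_1^2$ and $w$ are monomials in $r$ and $\rho$. Logarithmic differentiation of the last formula therefore shows that $\mathcal D^2\log\rho$ is bounded too. By \eqref{H}, $\mathcal H/r^2$ is a smooth function of $1/r$, $1/w$, $M_1^2$ and $B/L^2$ on a compact set. Also $\Theta'=L\rho/r$. Hence
\begin{equation}\label{symb}
|\mathcal D^l\mathcal H|\le Cr^2,\qquad |\mathcal D^l(1/\Theta')|\le C\mu^{\sigma+1}r(1-1/r)^{-\sigma},\qquad l=0,1,2 .
\end{equation}

Fix $t\ge1$ and split the integral at $1+\mu t$. At $r=1+\mu\tau$, we have $\mu\Theta'\to\tau^\sigma$ uniformly on $[0,t]$. For each $\tau>0$, we also have $h\to\infty$, so $M_1\to0$ and $\mathcal H\to1$. By dominated convergence,
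\[
\frac1\mu\int_1^{1+\mu t}\mathcal He^{-i\Theta}dr\to\int_0^t\exp\Big(-\frac{i\tau^{\sigma+1}}{\sigma+1}\Big)d\tau .
\]
On the remaining interval, put $\mathcal H_1=\mathcal H/\Theta'$ and $\mathcal H_2=\mathcal H_1'/\Theta'$. By \eqref{symb},
\[
|\mathcal H_1|\le C\mu^{\sigma+1}r^3(1-1/r)^{-\sigma},\qquad |\mathcal H_2|+|\mathcal D\mathcal H_2|\le C\mu^{2\sigma+2}r^3(1-1/r)^{-2\sigma-1}.
\]
Two integrations by parts give
\begin{align*}
\int_{1+\mu t}^{r_1}\mathcal He^{-i\Theta}dr&=(i\mathcal H_1+\mathcal H_2)e^{-i\Theta}\Big|_{1+\mu t}^{r_1}-\int_{1+\mu t}^{r_1}\mathcal H_2'e^{-i\Theta}dr\\
&=i\mathcal H_1(r_1)e^{-i\Theta(r_1)}+O(\mu t^{-\sigma}+\mu^{\sigma+2}).
\end{align*}
As $r_1\to\infty$, \eqref{H} and \eqref{hh} show that $\mathcal H_1(r_1)=\mu(2\mu)^\sigma r_1^3(1+o(1))$. Letting $L\to\infty$ and then $t\to\infty$ proves \eqref{asym}.

\emph{Step 3. Existence of a zero.} Fix $L_0$ so large that $e^{\pi/(2L_0)}<1.1$ and the error in \eqref{asym} is below $1/20$ for $L\ge L_0$. Take a large $\Theta_0$ with $i|\mathcal I|e^{-i\Theta_0}=-\mathcal I$. Since $\Theta'\ge L/r$, the equation
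\[
\Theta(r_1)=\Theta_0+\vartheta,\qquad |\vartheta|\le\pi/6,
\]
defines $r_1$, and hence $X$, as a continuous function of $(L,\vartheta)$. For the same reason, $X(L,\vartheta)/X(L,0)$ lies between $1/1.1$ and $1.1$.

If $\Theta_0$ is large enough, then $X(L_0,0)>2$. As $L\to\infty$ with $\Theta_0$ fixed, $r_1\to1$ and $X(L,0)\to0$. So there is an interval $[L',L'']\subset[L_0,\infty)$ on which $X(\cdot,0)$ passes from $2$ to $1/2$ without leaving $[1/2,2]$. On $[L',L'']\times[-\pi/6,\pi/6]$ we have
\[
|\mathcal Z-(1-Xe^{-i\vartheta})|<1/20 .
\]
Thus ${\rm Re}\,\mathcal Z<0$ for $L=L'$, ${\rm Re}\,\mathcal Z>0$ for $L=L''$, and $\pm{\rm Im}\,\mathcal Z>0$ for $\vartheta=\pm\pi/6$. Hence $\Delta(1)$ vanishes somewhere in the rectangle. For large $L_0$, this background has $M(1)\ge LM_1(1)>1$ and $M^2(r_1)\le C/(r_1^2-1)<1$. \qed

\subsection{Proof of Theorem \ref{T4}}

Take $\chi=1/(\ga-1)$, which is admissible for $\ga<2$. Consider the backgrounds with
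\begin{equation}\label{rect}
\frac32\le r_1\le\frac52,\qquad |\vartheta|\le\frac\pi6,\qquad L=\frac{(2l+1)\pi+\vartheta}{3\log r_1},
\end{equation}
where the large integer $l$ will be fixed independently of $\ga$.

\emph{Step 1. The limit $\ga\to1$.} Here $c(1)\to\infty$. By \eqref{bg}, $M\to0$, $\rho\to1$ and $h/h(1)\to1$, with all $r$-derivatives and uniformly on \eqref{rect}. In the unknowns $(\dot p,\dot U,h\dot S)/\chi$, the coefficients of \eqref{ode} and the data \eqref{init} converge. The limit of $\Sigma_0$ is still invertible.

Fix $m\ge1$ and put $z=2-imL$. Using the same letters for the limits of these unknowns, we have
\[
\dot\rho=0,\qquad h\dot S=(z-1)r^{z-2},\qquad \dot p(1)=-1,\qquad \dot U_1(1)=0,\qquad \dot U_2(1)=im .
\]
Set $r\dot U_1=m^2\phi$. Then \eqref{lin} gives $\dot U_2=im\phi'$ and $-r\dot p=(r\phi')'+imL\phi'$. The equation $\dot B=0$ becomes
\[
\frac1r(r\phi')'-\frac{m^2}{r^2}\phi=(z-1)r^{z-2},\qquad \phi(1)=0,\quad\phi'(1)=1 .
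\]
Its solution is
\[
\phi=\frac{z-1}{z^2-m^2}r^z+\frac{1-m}{2m(z-m)}r^m-\frac{1+m}{2m(z+m)}r^{-m}.
\]
Therefore $-\Delta(m)/\chi$ converges, uniformly on \eqref{rect}, to
\[
D_m=2d_1r_1^{-imL}+\frac{m-1}2d_2r_1^{m-2}-\frac{m+1}2d_3r_1^{-m-2},
\]
where
\[
d_1=\frac{z(z-1)}{z^2-m^2},\qquad d_2=\frac{m+imL}{m-2+imL},\qquad d_3=\frac{m-imL}{m+2-imL}.
\]
Each $d_i$ equals $1+O(1/l)$, uniformly in $m\ge1$.

Fix $l$ large. For $m=1,2$, the last two terms of $D_m$ have total modulus less than $1$. For $m\ge4$, the middle term has modulus greater than $3$, and the other two have total modulus less than $5/2$. So $D_m\ne0$ for $m\ne3$. On the other hand,
\begin{equation}\label{D3}
D_3=r_1-2r_1^{-5}-2e^{-i\vartheta}+O(1/l).
\end{equation}
Hence ${\rm Re}\,D_3<0$ for $r_1=3/2$, ${\rm Re}\,D_3>0$ for $r_1=5/2$, and $\pm{\rm Im}\,D_3>0$ for $\vartheta=\pm\pi/6$.

\emph{Step 2. Only the modes $\pm3$ can resonate.} Apply the proof of \eqref{Jr1} to the unknowns of Step 1, with $\om=(1,0)$. Its constants are uniform as $\ga\to1$, because the coefficients and data converge, $q\to-r^{-2}$, and $\al_b/\chi\to(1+L^2)^{-1}$. So $\Delta(m)\ne0$ for $m\ge N$, with $N$ independent of $\ga$ near $1$. The other modes are covered by Step 1 and Lemma \ref{sign}.

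Thus there is $\ga_0>1$ such that, for $1<\ga<\ga_0$, the following hold on \eqref{rect}. The downstream flow is subsonic, $\Delta(m)\ne0$ for $m\ne\pm3$, and $-\Delta(3)$ has the same strict signs on the four sides as $D_3$.

\emph{Step 3. Lyapunov-Schmidt reduction.} Fix such a $\ga$. Apply Proposition \ref{nonlin} with $\mathcal K=\{(\pm3,0)\}$, $\Psi_{in}=\bar\Psi^-(r_0)$ and $g_1=2a\cos3\theta$. For small $a>0$ and every $(r_1,\vartheta)$ in \eqref{rect}, we obtain a shock solution with
\[
\mathcal N\le Ca,\qquad \hat\xi(\pm3)=a,\qquad (1-\Pi)(p^+(r_1,\cdot)-p_{ex})=0 .
\]
It has $U_3=0$, by uniqueness and the symmetry $U_3\mapsto-U_3$. After $I$ is rescaled to a fixed interval, these solutions are bounded in $H^s\times H^{s+1}$, hence precompact in $C^1$. By uniqueness, they depend continuously on $(r_1,\vartheta)$ in $C^1$.

By \eqref{reduced},
\[
a^{-1}\,\widehat{p^+}(r_1,3)=\Delta(3)+O(a)
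\]
uniformly on the rectangle. For small $a$, the Poincar\'e-Miranda theorem gives a point $(r_1,\vartheta)$ at which the left side vanishes. The pressure is real, so its mode $-3$ vanishes as well. Thus $p^+(r_1,\cdot)\equiv p_{ex}$, and the flow solves Problem II.

Finally, let $V_3$ solve \eqref{ode}--\eqref{init} with $k=(3,0)$. The difference between $(V,\xi)$ and $2a\,{\rm Re}\,(V_3e^{3i\theta},e^{3i\theta})$ solves \eqref{LP} with the background coefficients and with data of size $O(a^2)$ in $L^2$. By \eqref{est} with $l=0$, $\xi-2a\cos3\theta$ is $O(a^2)$ in $H^1(\R/2\pi\Z)$, and hence uniformly. \qed

\end{document}
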